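\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\Div}{div}

\title[The inverse fractional conductivity problem]{An elementary proof of global uniqueness for the inverse fractional conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Covi, Railo and Zimmermann that a fractional conductivity is determined in all of $\R^n$ by the Dirichlet-to-Neumann (DN) map on one open subset of the exterior. We test the DN map on a bump function of width $\eps$. At order $\eps^{n-2s}$ the measured energy gives the conductivity at the center of the bump. At order $\eps^n$ it gives a Riesz potential, which determines the conductivity everywhere else by the Weierstrass approximation theorem. The domain contributes only at order $\eps^{2n}$. Hence the interior step of the earlier proofs can be omitted, and no Liouville reduction, Runge approximation, comparison of solutions, extension problem or Carleman estimate is needed. The proof covers all uniformly elliptic $L^\infty$ conductivities, all $n\geq1$ and all $0<s<1$.
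\end{abstract}

\maketitle

\section{Introduction}

This article concerns uniqueness in the inverse problem for the fractional conductivity equation
\begin{equation}\label{eq:cond}
\begin{split}
    \Div_s(\Theta_\gamma\cdot\nabla^s u)&=0\quad\text{in}\quad\Omega,\\
    u&=f\quad\text{in}\quad\Omega_e:=\R^n\setminus\overline\Omega.
\end{split}
\end{equation}
Throughout, $n\geq1$, $0<s<1$, and $\Omega\subset\R^n$ is open and bounded in one direction, that is, contained between two parallel hyperplanes. A \emph{conductivity} is any $\gamma\in L^\infty(\R^n)$ with $\gamma\geq\gamma_0$ for some constant $\gamma_0>0$. We write
\[
    a:=\gamma^{1/2},\qquad K(z):=C_{n,s}|z|^{-n-2s},
\]
where $C_{n,s}>0$ is the usual normalizing constant, whose value plays no role. Equation \eqref{eq:cond} is understood through its bilinear form
\begin{equation}\label{eq:form}
    B_\gamma(u,v):=\frac12\int_{\R^{2n}}a(y)a(z)\,(u(y)-u(z))(v(y)-v(z))\,K(y-z)\,dy\,dz.
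\end{equation}
If $u_f$ is the solution of \eqref{eq:cond}, the exterior DN map is given by $\ip{\Lambda_\gamma f}{g}:=B_\gamma(u_f,g)$; see Section~\ref{sec:prelim}.

To state the results, let $E_\gamma(u):=B_\gamma(u,u)$ be the energy, and write $[u]^2$ for the energy when $\gamma\equiv1$. For an open set $W$, let $E^W_\gamma(u)$ be the same integral as $E_\gamma(u)$, taken over $W\times W$ only. It depends on $\gamma$ only through $\gamma|_W$. For bounded $h$ we define the Riesz potential
\[
    P_Wh(x):=\int_{\R^n\setminus W}h(y)K(x-y)\,dy,\qquad x\in W.
\]
Finally, we fix one function $\phi\in C_c^\infty(B_1(0))$ with $\norm{\phi}_{L^2}=1$ and set
\[
    \phi_{x,\eps}(y):=\phi\Big(\frac{y-x}{\eps}\Big).
\]

The proof has two ingredients. The first is classical and goes back to M.~Riesz \cite{Rie38}.

\begin{theorem}[Unique continuation for Riesz potentials]\label{thm:ucp}
Let $W\subset\R^n$ be a nonempty open set and $h\in L^\infty(\R^n)$. If $P_Wh=0$ in $W$, then $h=0$ a.e.\ in $\R^n\setminus W$.
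\end{theorem}

The second says that the DN map gives both $\gamma|_W$ and $P_Wa$ directly.

\begin{theorem}[Exterior determination to two orders]\label{thm:ext}
Let $\gamma$ be a conductivity, $W\subset\Omega_e$ an open set and $x\in W$ a Lebesgue point of $a$. Then
\begin{align}
    \lim_{\eps\to0}\eps^{2s-n}\ip{\Lambda_\gamma\phi_{x,\eps}}{\phi_{x,\eps}}&=[\phi]^2\,\gamma(x),\label{eq:first}\\
    \lim_{\eps\to0}\eps^{-n}\Big(\ip{\Lambda_\gamma\phi_{x,\eps}}{\phi_{x,\eps}}-E^W_\gamma(\phi_{x,\eps})\Big)&=a(x)\,P_Wa(x).\label{eq:second}
\end{align}
\end{theorem}

Theorems \ref{thm:ucp} and \ref{thm:ext} are proved in full in Sections \ref{sec:ucp} and \ref{sec:ext}. Together they give the main result in a few lines.

\begin{theorem}[Global uniqueness]\label{thm:main}
Let $\Omega\subset\R^n$ be an open set bounded in one direction, $0<s<1$, and $W\subset\Omega_e$ a nonempty open set. Let $\gamma_1,\gamma_2\in L^\infty(\R^n)$ satisfy $\gamma_1,\gamma_2\geq\gamma_0>0$. Then $\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W$ for all $f\in C_c^\infty(W)$ if and only if $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
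\end{theorem}

Since $\Omega$ does not occur on the right hand sides of \eqref{eq:first} and \eqref{eq:second}, the same proof gives more.

\begin{corollary}[Unknown domain and inexact data]\label{cor:domain}
For $j=1,2$, let $\Lambda_j$ be the DN map of a conductivity $\gamma_j$ on an open set $\Omega_j$ bounded in one direction. Let $W$ be a nonempty open set in the exterior of both $\Omega_1$ and $\Omega_2$. If
\begin{equation}\label{eq:little-o}
    \ip{\Lambda_1\phi_{x,\eps}}{\phi_{x,\eps}}-\ip{\Lambda_2\phi_{x,\eps}}{\phi_{x,\eps}}=o(\eps^n)\quad\text{as }\eps\to0
\end{equation}
for a.e.\ $x\in W$, then $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1.3]{CRZ22}, where it is also assumed that $s<n/2$, $\gamma_j\in C(W)$ and $\gamma_j^{1/2}-1\in H^{2s,\frac{n}{2s}}(\R^n)\cap H^s(\R^n)$. For bounded $\Omega$, these assumptions were first removed by Uhlmann and Zimmermann \cite{UZ26}. The point of the present article is the simpler proof.
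\end{remark}

\subsection{Motivation and connection to the literature}

The inverse problem for \eqref{eq:cond} was introduced by Covi \cite{Cov20}, following the work of Ghosh, Salo and Uhlmann \cite{GSU20} on the fractional Schr\"odinger equation. We compare the known proofs of global uniqueness with ours and record the ideas that we borrow.

\subsubsection{The interior step}
The earlier proofs first recover $\gamma$ in $W$. They then obtain information about the inside of $\Omega$ from the unique continuation property (UCP) of $(-\Delta)^s$. With this information they show that $(-\Delta)^s(a_1-a_2)=0$ in an open subset of $W$, and they conclude by applying the UCP again.

In \cite{CRZ22} the interior step consists of a Liouville reduction to a Schr\"odinger equation, followed by the recovery of its potential in $\Omega$ through Runge approximation. Railo and Zimmermann \cite{RZ22} treated $a_j-1\in H^{s,n/s}(\R^n)$ and gave a second proof, in which a relation between the solutions of the two equations replaces Runge approximation. The simplest proof that we know of is that of \cite{UZ26}, which also avoids the Liouville reduction. Its interior step is the identity $a_1u_1=a_2u_2$ for solutions with the same exterior value, obtained from the UCP of \cite{GSU20}. Its last step uses a further UCP, valid for bounded functions, which is proved with the Caffarelli--Silvestre extension and boundary unique continuation for a degenerate elliptic equation. The numerical method of \cite{DRR26} also passes through the interior before it recovers $(-\Delta)^s(a-1)$ in a subset of $W$.

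Our proof has no interior step. Formula \eqref{eq:second}, which we believe to be new, gives the potential $P_Wa$ without any knowledge of the solutions in $\Omega$. The two solutions are never compared, and unique continuation is used once.

\subsubsection{Exterior determination}
The use of concentrating data is due to Kohn and Vogelius \cite{KV84}. Formula \eqref{eq:first} is, up to normalization, the exterior reconstruction formula of \cite{CRZ22}, which was extended to Lebesgue points in \cite{UZ26}. Lin \cite{Lin26} recovers translation invariant stable kernels from the diagonal singularity of the DN map in a similar spirit.

Our Lemma~\ref{lem:energy} is a variant of the energy estimates in \cite[Section 5.1]{CRZ22} and \cite[Lemma 3.1]{RZ22}. Those are stated in terms of $\norm{f}_{L^2}$, although $\norm{f}_{L^1}$ appears in an intermediate step in \cite{CRZ22}. The difference is decisive here. For $f=\phi_{x,\eps}$ the $L^2$ bound leaves an error $O(\eps^n)$, which hides the term in \eqref{eq:second}, while the $L^1$ bound leaves $O(\eps^{2n})$.

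\subsubsection{Unique continuation}
The UCP in \cite{GSU20} rests on the extension problem \cite{CS07} and on Carleman estimates \cite{Rul15}. For a bounded function, Theorem~\ref{thm:ucp} can be proved directly by computing moments after a Kelvin transform. This method is not ours. We follow Ilmavirta and M\"onkk\"onen \cite{IM20}, with an induction of the kind used by Agrawal and Singhal \cite{AS25}. See also \cite{BS26} for an elementary approach.

\subsection{Organization of the rest of the article}
Section~\ref{sec:outline} explains the idea of the proof, and Section~\ref{sec:prelim} defines the DN map. Theorem~\ref{thm:ucp} is proved in Section~\ref{sec:ucp}. The remaining results are proved in Section~\ref{sec:ext}.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

The proof separates the three scales $\eps^{n-2s}\gg\eps^n\gg\eps^{2n}$ in the measured energy of $f=\phi_{x,\eps}$.
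\begin{enumerate}[(i)]
\item The measured energy $\ip{\Lambda_\gamma f}{f}$ differs from the explicit integral $E_\gamma(f)$ by $O(\eps^{2n})$. After this, neither $\Omega$ nor the equation appears again.
\item The integral $E_\gamma(f)$ has size $\eps^{n-2s}$, and its leading coefficient gives $\gamma(x)$. Hence $\gamma$ is known in $W$.
\item We can now subtract the contribution of $W\times W$ to $E_\gamma(f)$. The rest has size $\eps^n$, and its leading coefficient gives $P_Wa(x)$.
\item The derivatives of $P_Wa$ at one point determine $a$ outside $W$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

All functions are real valued. The space $H^s(\R^n)$ consists of the functions $u\in L^2(\R^n)$ with $[u]<\infty$, normed by $(\norm{u}_{L^2}^2+[u]^2)^{1/2}$. The closure of $C_c^\infty(\Omega)$ in this space is denoted by $\widetilde H^s(\Omega)$. Its elements vanish a.e.\ outside $\Omega$. For any conductivity, $E_\gamma(u)$ is comparable to $[u]^2$.

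For completeness we recall why the DN map is well defined. Let $\Omega\subset S:=\{y:|y\cdot e|<R\}$, where $|e|=1$. If $y\in S$, then the ball $B_R(y+3Re)$ does not meet $S$. Hence
\[
    2[w]^2\geq\norm{w}_{L^2}^2\int_{B_R(3Re)}K(z)\,dz\qquad\text{for all }w\in\widetilde H^s(\Omega),
\]
so $B_\gamma$ is an equivalent inner product on $\widetilde H^s(\Omega)$. By the Riesz representation theorem, for each $f\in H^s(\R^n)$ there is a unique $u_f\in H^s(\R^n)$ such that
\begin{equation}\label{eq:weak}
    u_f-f\in\widetilde H^s(\Omega)\qquad\text{and}\qquad B_\gamma(u_f,v)=0\quad\text{for all }v\in\widetilde H^s(\Omega).
\end{equation}
This is the weak solution of \eqref{eq:cond}, and $\ip{\Lambda_\gamma f}{g}=B_\gamma(u_f,g)$. The equality $\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W$ means that these pairings agree for all $g\in C_c^\infty(W)$.

If $x$ is a Lebesgue point of $a$, then by definition and a change of variables
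\begin{equation}\label{eq:lebesgue}
    a(x+\eps\,\cdot)\to a(x)\quad\text{in }L^1_{\mathrm{loc}}(\R^n)\text{ as }\eps\to0.
\end{equation}
Almost every point is a Lebesgue point, and so is every point of continuity.

Lastly, $P_Wh$ is smooth in $W$ and can be differentiated under the integral sign. Indeed, for $x$ in a compact subset of $W$ and $y\notin W$, each $x$-derivative of $K(x-y)$ is bounded by a multiple of $(1+|y|)^{-n-2s}$.

\section{Unique continuation property of Riesz potentials}\label{sec:ucp}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
We may assume that $B_r(0)\subset W$ and that $h=0$ in $W$. Put $\alpha:=n+2s$, and let $\mathcal D$ be the linear span of $|y|^{-\alpha}$ and all its partial derivatives on $\R^n\setminus\{0\}$. Differentiating $P_Wh=0$ at the origin gives
\begin{equation}\label{eq:orth}
    \int_{|y|\geq r}h\psi\,dy=0\qquad\text{for all }\psi\in\mathcal D.
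\end{equation}

We claim that $y^\beta|y|^{-\alpha-2k}\in\mathcal D$ for every multi-index $\beta$ and every integer $k\geq|\beta|$. We use induction on $|\beta|$. The case $\beta=0$ follows from $\Delta|y|^{-t}=t(t+2-n)|y|^{-t-2}$, since $t(t+2-n)\neq0$ for $t\geq\alpha$. The induction step is the identity
\[
    (\alpha+2k)\,y_jy^\beta|y|^{-\alpha-2(k+1)}=(\partial_jy^\beta)\,|y|^{-\alpha-2k}-\partial_j\big(y^\beta|y|^{-\alpha-2k}\big),
\]
whose right hand side belongs to $\mathcal D$ for $k\geq|\beta|$ by the induction hypothesis.

Taking $k=|\beta|$ and using \eqref{eq:orth}, we obtain
\begin{equation}\label{eq:moments}
    \int_{|y|\geq r}h(y)\,|y|^{-\alpha}\,p\Big(\frac{y}{|y|^2}\Big)\,dy=0
\end{equation}
for every polynomial $p$. The function $h|y|^{-\alpha}$ is integrable on $\{|y|\geq r\}$, and there $y/|y|^2$ lies in the compact ball $\overline{B_{1/r}(0)}$. By the Weierstrass approximation theorem, \eqref{eq:moments} therefore holds for every continuous $p$. Given $g\in C_c(\R^n\setminus\{0\})$, the function $p(z):=g(z/|z|^2)$, with $p(0):=0$, is continuous and satisfies $p(y/|y|^2)=g(y)$. Thus $h|y|^{-\alpha}$ is orthogonal to every such $g$, and $h=0$ a.e.
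\end{proof}

\section{Exterior determination and global uniqueness}\label{sec:ext}

\subsection{An energy estimate}

The next lemma is the only place where the equation is used.

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $\gamma$ be a conductivity and $B_{2r}(x)\subset\Omega_e$. Then
\[
    0\leq E_\gamma(f)-\ip{\Lambda_\gamma f}{f}\leq C\norm{f}_{L^1}^2\qquad\text{for all }f\in C_c^\infty(B_r(x)),
\]
where $C$ depends only on $n$, $s$, $r$, $\gamma_0$ and $\norm{\gamma}_{L^\infty}$.
\end{lemma}

\begin{proof}
We may assume that $x=0$. Let $w:=u_f-f$. Taking $v=w$ in \eqref{eq:weak} gives $E_\gamma(w)=-B_\gamma(f,w)$, and hence
\[
    E_\gamma(f)-\ip{\Lambda_\gamma f}{f}=-B_\gamma(w,f)=E_\gamma(w)\geq0.
\]
The function $w$ vanishes a.e.\ outside $D:=\{|z|\geq2r\}$. For $y\in B_r(0)$ and $z\in D$ we have $|z|/2\leq|y-z|\leq2|z|$, so $a(y)a(z)K(y-z)$ is comparable to $K(z)$. Keeping only these pairs $(y,z)$ in the energy, we find
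\[
    \int_Dw^2K\,dz\leq CE_\gamma(w).
\]
Since $fw=0$, we have $(f(y)-f(z))(w(y)-w(z))=-f(y)w(z)-f(z)w(y)$. By symmetry, the Cauchy--Schwarz inequality and $\int_DK\,dz<\infty$,
\[
\begin{split}
    E_\gamma(w)=-B_\gamma(f,w)&=\int_{B_r(0)}\int_Da(y)a(z)f(y)w(z)K(y-z)\,dz\,dy\\
    &\leq C\norm{f}_{L^1}\int_D|w|K\,dz\leq C\norm{f}_{L^1}E_\gamma(w)^{1/2}.
\end{split}
\]
Therefore $E_\gamma(w)\leq C\norm{f}_{L^1}^2$.
\end{proof}

\subsection{The energy of concentrated exterior conditions}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $f:=\phi_{x,\eps}$, with $\eps$ so small that $f\in C_c^\infty(W)$. Since $\norm{f}_{L^1}=\eps^n\norm{\phi}_{L^1}$, Lemma~\ref{lem:energy} gives
\[
    \ip{\Lambda_\gamma f}{f}=E_\gamma(f)+O(\eps^{2n}).
\]
So it suffices to prove both limits with $E_\gamma(f)$ in place of $\ip{\Lambda_\gamma f}{f}$.

A change of variables shows that
\[
    \eps^{2s-n}E_\gamma(f)=\frac12\int_{\R^{2n}}a(x+\eps y)\,a(x+\eps z)\,(\phi(y)-\phi(z))^2K(y-z)\,dy\,dz.
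\]
By \eqref{eq:lebesgue}, every sequence $\eps\to0$ has a subsequence along which $a(x+\eps\,\cdot)\to a(x)$ a.e. Since $a$ is bounded and $[\phi]<\infty$, dominated convergence yields \eqref{eq:first}.

Next, $f$ vanishes outside $W$. Hence the only pairs outside $W\times W$ which contribute to $E_\gamma(f)$ are those with exactly one point in $W$. By symmetry,
\[
\begin{split}
    E_\gamma(f)-E^W_\gamma(f)&=\int_Wf(y)^2a(y)\int_{\R^n\setminus W}a(z)K(y-z)\,dz\,dy\\
    &=\eps^n\int_{B_1(0)}\phi(y)^2\,a(x+\eps y)\,P_Wa(x+\eps y)\,dy.
\end{split}
\]
By \eqref{eq:lebesgue}, the continuity of $P_Wa$ and $\norm{\phi}_{L^2}=1$, the last integral tends to $a(x)P_Wa(x)$. This is \eqref{eq:second}.
\end{proof}

\subsection{Proofs of the uniqueness results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma_1=\gamma_2$ a.e., then the bilinear forms coincide, and so do the DN maps. Conversely, suppose that the DN maps agree in $W$, and let $a_j:=\gamma_j^{1/2}$. Almost every $x\in W$ is a Lebesgue point of both $a_1$ and $a_2$, and $[\phi]>0$ because $\phi$ is not constant. Thus \eqref{eq:first} gives $a_1=a_2$ a.e.\ in $W$.

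It follows that $E^W_{\gamma_1}=E^W_{\gamma_2}$. Now \eqref{eq:second} gives $P_W(a_1-a_2)=0$ a.e.\ in $W$, and hence everywhere in $W$ by continuity. By Theorem~\ref{thm:ucp}, $a_1=a_2$ a.e.\ in $\R^n\setminus W$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
Apply Theorem~\ref{thm:ext} to $(\Omega_1,\gamma_1)$ and to $(\Omega_2,\gamma_2)$. An error of size $o(\eps^n)$ changes neither of the limits \eqref{eq:first} and \eqref{eq:second}. So the preceding proof applies under the assumption \eqref{eq:little-o}.
\end{proof}

\begin{remark}[Reconstruction]
The proof is constructive. Formulas \eqref{eq:first} and \eqref{eq:second} give $\gamma$ and $P_Wa$ in $W$. Assume that $0\in W$. The recursion in Section~\ref{sec:ucp} expresses each moment
\[
    \int_{\R^n\setminus W}a(y)\,|y|^{-n-2s}\,p\Big(\frac{y}{|y|^2}\Big)\,dy,\qquad p\text{ a polynomial},
\]
as a finite linear combination of derivatives of $P_Wa$ at the origin. Polynomial approximation then gives $\int_{\R^n\setminus W}ag\,dy$ for every $g\in C_c(\R^n\setminus\{0\})$. This is a global reconstruction procedure for $L^\infty$ conductivities, which was left open in \cite{UZ26}. We make no claim about its stability.
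\end{remark}

\end{document}
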